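\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cp}[1]{\C P^{#1}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\LL}{\lvert \Li \rvert}
\newcommand{\sv}{V_{\Li}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Xb}{X^\bullet}
\newcommand{\Xs}{X^{\mathrm{sm}}}
\newcommand{\obs}{\varPsi_X}
\newcommand{\mul}{\mu_\Li}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\title{Nodes of rational curves on toric surfaces\\ as hyperplane sections}
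\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Li$ be a sufficiently positive line bundle on a complete toric surface $X$. Lang proved that the monodromy group of the nodes of the rational curves in $\LL$ consists of all permutations preserving a certain obstruction map $\obs$. We give a short proof of this theorem. When only one coordinate of a parametrised curve varies, the nodes form a hyperplane section of a fixed projective curve, and the irreducible components of that curve correspond to the fibres of $\obs$. The argument applies as soon as one edge of the polygon of $\Li$ has lattice length at least $3$.
\end{abstract}

\section{Introduction}

Let $X$ be a complete complex toric surface, with smooth locus $\Xs$, and let $\Li$ be an ample line bundle on $X$. The irreducible nodal rational curves of $\LL$ that lie in $\Xs$ form a variety $\sv$. Following the nodes of a curve $C\in\sv$ along loops gives the monodromy map
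\[ \mul:\pi_1(\sv,C)\rightarrow \Aut\big(\{\text{nodes of } C\}\big). \]

This map comes from the Severi problem. For $X=\cp{2}$ it is surjective, and this is a step in Harris's proof that the Severi varieties of the plane are irreducible \cite{Ha86}. Tyomkin treated Hirzebruch surfaces in \cite{Ty07}, and in \cite{Ty14} he found a toric surface for which the action on the nodes is not even transitive. See \cite{LT} for the relation between $\mul$ and the components of Severi varieties of positive genus.

Lang \cite{La} explained the failure of transitivity by an obstruction map. Given a node $\nu\in C$, join its two preimages by a path in the normalisation $\cp{1}$. The image of this path is a loop $\gamma_\nu\subset\Xs$, whose homology class is determined by $\nu$ up to sign. We obtain a map
\[ \obs:\{\text{nodes of } C\}\rightarrow H_1(\Xs,\Z)\big/\pm\id,\qquad \nu\mapsto\pm[\gamma_\nu]. \]
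Write $\Aut(\obs)$ for its group of deck transformations, that is, of permutations $\sigma$ of the nodes with $\obs\circ\sigma=\obs$. The main theorem of \cite{La} is the following.

\begin{Theorem}[Lang]\label{thm:lang}
Every complete toric surface $X$ admits a constant $\ell(X)\geqslant1$ with the following property. If $\Li$ is ample and has degree at least $\ell(X)$ on every curve in $X$, then $\im(\mul)=\Aut(\obs)$.
\end{Theorem}

Lang's proof, the only one we know of, has four stages. The nodes are labelled by lattice points using simple Harnack curves. A monodromy group is then computed for triangles, and carried over to other polygons by patchworking. Finally, a combinatorial argument shows that the resulting subgroups generate $\Aut(\obs)$.

We give a direct proof, with no real curves, no degeneration of $X$ and no combinatorics of polygons. It yields a stronger statement.

\begin{Theorem}\label{thm:main}
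If $\Li$ is ample and has degree at least $3$ on at least one toric divisor of $X$, then $\im(\mul)=\Aut(\obs)$.
\end{Theorem}

Thus Theorem \ref{thm:lang} holds with $\ell(X)=3$ for every $X$. The number $3$ in Theorem \ref{thm:main} cannot be lowered, see Remark \ref{rem:kite}.

Our approach is as follows. In Section \ref{sec:setting}, we restrict to a family of curves $t\mapsto\big(u(t)^r,f(t)\big)$, where $u$ is fixed and $f$ ranges over a vector space. A node is then a pair of parameters $s\neq t$ such that
\[ u(s)=\zeta\, u(t)\ \text{ for some $r$-th root of unity $\zeta$},\qquad\text{and}\qquad f(s)=f(t). \]
In Section \ref{sec:obs}, we check that $\obs$ records $\zeta^{\pm1}$. In Section \ref{sec:irr}, we show that the first equation defines an irreducible (or empty) curve for each $\zeta$. The second equation is linear in $f$, so it cuts out a hyperplane section of these curves. In Section \ref{sec:mon}, we conclude by the uniform position argument.

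Several of these ideas have earlier sources. For $\cp{2}$, it is classical to view the nodes as a linear section of the chordal variety of a rational normal curve and to apply uniform position, see \cite{Ha86}. Moving only the points on one toric divisor and sorting the nodes by roots of unity is Lang's method for triangles \cite[\S5]{La}, where the first coordinate is a power of $t$. The uniform position theorem is due to Harris \cite{Ha80}, and the version for reducible curves is in Entin \cite[Theorem 2]{En}; we include its short proof. What we add is Proposition \ref{prop:irr}, and the observation that it lets these ideas work directly on every toric surface.

\section{Setting}\label{sec:setting}

Let $\Xb\simeq(\C^*)^2$ be the open orbit of $X$, with coordinates $(z,w)$, and let $N:=H_1(\Xb,\Z)=\Z^2$. Each toric divisor $\D_j$ corresponds to a primitive vector $n_j\in N$. The degrees $\ell_j:=\deg(\Li_{\vert\D_j})>0$ determine $\Li$ and satisfy $\sum_j\ell_jn_j=0$. List the vectors $n_j$, each repeated $\ell_j$ times, as $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$.

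A curve is \emph{torically transverse} if it avoids the torus fixed points and meets the $\D_j$ transversally. In particular, its nodes lie in $\Xb$. We use two standard facts: $\sv$ is irreducible, and its general member is torically transverse. See \cite[Proposition 4.1 and Theorem 2.8]{Ty07} or \cite[\S2.2]{LT}.

Reading off the divisors of $z$ and $w$ on the normalisation, we see that a torically transverse $C\in\sv$ has a parametrisation
\begin{equation}\label{eq:param}
t\mapsto\Big(z_0\prod_{i=1}^m(t-a_i)^{\alpha_i},\ w_0\prod_{i=1}^m(t-a_i)^{\beta_i}\Big),
\end{equation}
with $z_0,w_0\in\C^*$ and pairwise distinct $a_i\in\C$. Conversely, any such map extends to a morphism $\cp{1}\to X$ that avoids the fixed points and meets each $\D_j$ exactly $\ell_j$ times, so its image cycle lies in $\LL$. Being reduced, nodal and torically transverse is an open condition, invariant under $\Xb$. Hence, for general $a_1,\dots,a_m$ and all $z_0,w_0$, the map \eqref{eq:param} is the normalisation of a torically transverse member of $\sv$.

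From now on, assume that $\ell:=\ell_1\geqslant3$, and choose the coordinates so that $n_1=(0,1)$. Let $I\subset\{1,\dots,m\}$ consist of the indices that come from divisors other than $\D_1$, and set
\[ r:=\gcd(\alpha_i)_{i\in I},\qquad e_i:=\alpha_i/r. \]
Then $\gcd(e_i)_{i\in I}=1$, $\sum_{i\in I}e_i=0$ and $\sum_{i\in I}\beta_i=-\ell$.

Fix once and for all a general tuple $a=(a_i)_{i\in I}$ whose entries are algebraically independent over $\Qb$. This is possible because algebraically independent tuples are Zariski dense in $\C^I$. Define
\[ u(t):=\prod_{i\in I}(t-a_i)^{e_i},\qquad W:=\Big\{\,p(t)\prod_{i\in I}(t-a_i)^{\beta_i}\ \Big|\ p\in\C[t],\ \deg p\leqslant\ell\,\Big\}. \]
On $S:=\cp{1}\setminus\{a_i\}_{i\in I}$, the functions $u$, $u^{-1}$ and all $f\in W$ are regular. For general $f\in W$, the map
\[ \phi_f:=(u^r,f):\cp{1}\rightarrow X \]
has the form \eqref{eq:param}, the remaining $\ell$ parameters $a_i$ being the roots of $p$. It is therefore the normalisation of a torically transverse curve $C_f\in\sv$. Note that $\phi_f$ sends $S$ to the chart $\C^*\times\C\subset X$ of the ray spanned by $n_1$.

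\section{Obstructions}\label{sec:obs}

When $C$ moves along a path in $\sv$, its normalisation and the loops $\gamma_\nu\subset\Xs$ move continuously with it. Thus $\obs$ is constant along each moving node, and
\begin{equation}\label{eq:easy}
\im(\mul)\subset\Aut(\obs).
\end{equation}
Since $\sv$ is connected, it also follows that we need only prove the opposite inclusion for one reference curve. We will take a curve $C_f$.

The inclusion $\Xb\subset\Xs$ identifies $H_1(\Xs,\Z)$ with $N/N_X$, where $N_X$ is generated by the $n_j$, see \cite[\S3.2]{Fu}. This is how the target of $\obs$ is written in \cite{La}. In our coordinates $N_X=r\Z\times\Z$, so the first coordinate identifies $N/N_X$ with $\Z/r\Z$.

\begin{Lemma}\label{lem:obs}
Let $\nu$ be a node of $C_f$ with preimages $s,t\in S$, and write $\obs(\nu)=\pm k \bmod r$. Then $u(s)/u(t)=\exp(\pm2\pi\ii k/r)$.
\end{Lemma}

\begin{proof}
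Define $\gamma_\nu$ by a path from $t$ to $s$ in $\phi_f^{-1}(\Xb)$. The first coordinate of $[\gamma_\nu]\in N$ is
\[ \frac1{2\pi\ii}\int_{\gamma_\nu}\frac{dz}{z}=\frac r{2\pi\ii}\int_t^s\frac{du}{u}, \]
and the last integral is a logarithm of $u(s)/u(t)$.
\end{proof}

\section{Curves with separated variables}\label{sec:irr}

For an $r$-th root of unity $\zeta$, consider the curve
\[ \Gamma_\zeta:=\big\{(s,t)\in S\times S\ \big|\ s\neq t,\ u(s)=\zeta\,u(t)\big\}. \]

\begin{Proposition}\label{prop:irr}
Each curve $\Gamma_\zeta$ is irreducible or empty.
\end{Proposition}

We show that the components of $\Gamma_\zeta$ are Galois conjugate, and then that their number divides a set of coprime multiplicities. Coprime multiplicities are a familiar source of irreducibility for curves of this kind, see for instance \cite[Theorem 3.5]{OP}.

\begin{proof}
Only finitely many points of $\Gamma_\zeta$ have a coordinate equal to $\infty$, so we may work in $\C^2$. Write $u=A/B$ with $A:=\prod_{e_i>0}(t-a_i)^{e_i}$ and $B:=\prod_{e_i<0}(t-a_i)^{-e_i}$, and set
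\[ F:=A(s)B(t)-\zeta A(t)B(s),\qquad G:=\begin{cases}F&\text{if }\zeta\neq1,\\ F/(s-t)&\text{if }\zeta=1.\end{cases} \]
It suffices to prove that $G$ is irreducible or constant in $\C[s,t]$.

First regard the $a_i$ as variables, so that $G\in\Qb[a,s,t]$. No $s-a_i$ or $t-a_i$ divides $G$, because $A$ and $B$ are coprime and non-constant. Neither does $s-t$, because $G(t,t)$ equals $(1-\zeta)AB\neq0$ if $\zeta\neq1$, and $A'B-AB'\neq0$ if $\zeta=1$. So every component of the hypersurface $\{G=0\}$ meets the open set $\Omega$ where none of these linear forms vanishes. The substitution
\[ x_i:=\frac{s-a_i}{t-a_i},\qquad\text{with inverse}\qquad a_i=\frac{s-x_it}{1-x_i}, \]
identifies $\Omega$ with $\{(x,s,t)\mid s\neq t,\ x_i\neq0,1\}$, and turns the equation $G=0$ into
\[ \prod_{i\in I}x_i^{e_i}=\zeta. \]
Since $\gcd(e_i)=1$, this defines a translate of a connected subtorus in the torus with coordinates $x_i$. Hence $G$ has at most one irreducible factor in $\Qb[a,s,t]$, possibly repeated. By Gauss's lemma, the same holds in $K[s,t]$, where $K:=\Qb(a)\subset\C$.

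Suppose that $G$ is not constant in $\C[s,t]$, and let $c$ be its number of irreducible factors there, counted with repetition. By the above, these factors are conjugate over $K$ up to scalars. They therefore have equal multiplicities at any point of $K^2$, so
\[ c\ \text{ divides }\ \mult_{(a_i,a_j)}G\qquad\text{for all } i,j\in I. \]
If $e_ie_j>0$, with $i=j$ allowed, then near $(a_i,a_j)$ the two terms of $F$ are $(s-a_i)^{|e_i|}$ and $(t-a_j)^{|e_j|}$ up to units. Thus
\[ \mult_{(a_i,a_j)}F=\min\big(|e_i|,|e_j|\big). \]

If $\zeta\neq1$, taking $i=j$ shows that $c$ divides every $e_i$, so $c=1$.

If $\zeta=1$, then $\deg u\geqslant2$, since $G$ is not constant. The $e_i$ have sum $0$ and greatest common divisor $1$, so $u$ cannot have just one zero and one pole. Hence there are $i\neq j$ with $e_ie_j>0$, say with $|e_i|\leqslant|e_j|$. The multiplicities of $G$ at $(a_i,a_i)$ and at $(a_i,a_j)$ are $|e_i|-1$ and $|e_i|$. Again $c=1$.
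\end{proof}

\section{Monodromy of hyperplane sections}\label{sec:mon}

Let $\PP(W^*)\simeq\cp{\ell}$ be the space of lines in $W^*$. Each non-zero $f\in W$ defines a hyperplane $H_f\subset\PP(W^*)$. Here is the uniform position theorem \cite{Ha80,En} in the form we need, with its classical proof.

\begin{Lemma}\label{lem:up}
Let $Y\subset\PP(W^*)$ be a reduced projective curve with irreducible components $Y_j$. Let $U\subset W\setminus\{0\}$ be a non-empty Zariski open set such that $H_f$ meets $Y$ transversally for all $f\in U$. Then the monodromy group of $\pi_1(U,f)$ on $H_f\cap Y$ is $\prod_j\Aut(H_f\cap Y_j)$.
\end{Lemma}

\begin{proof}
The monodromy preserves each set $H_f\cap Y_j$. Fix $j$ with $\deg Y_j\geqslant2$. The triples $(y,y',f)$, where $y\neq y'$ lie on $Y_j$ and $f\in W$ vanishes at both, form a vector bundle over the complement of the diagonal in $Y_j\times Y_j$. This variety is irreducible, so its open subset $\{f\in U\}$ is connected. Hence the monodromy is $2$-transitive on $H_f\cap Y_j$.

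A general linear projection maps $Y$ birationally onto a reduced plane curve $Y'$ and preserves the degrees of the components. Among the tangent lines to the image of $Y_j$, only finitely many are inflectional, touch $Y'$ at a second point, or pass through a singular point of $Y'$. Any other tangent line pulls back to a hyperplane $H_{f_0}$ that is simply tangent to $Y_j$ at a smooth point $y_0$ of $Y$, and transverse to $Y$ elsewhere. For general $f_1\in W$, we have $f_0+\tau f_1\in U$ for all small $\tau\neq0$, and $-f_0/f_1=\xi^2$ for a local coordinate $\xi$ on $Y$ at $y_0$. When $\tau$ goes once around $0$, the two points $\xi=\pm\sqrt\tau$ are exchanged and all other points of the section are fixed.

So the monodromy group contains a transposition supported in $H_f\cap Y_j$. By $2$-transitivity, it contains all such transpositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
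Let $\Gamma$ be the disjoint union of the $\Gamma_\zeta$, that is, the set of pairs $s\neq t$ in $S$ with $u(s)^r=u(t)^r$. If $\Gamma$ is empty, then $C_f$ has no nodes and there is nothing to prove.

For $t\in S$, let $\ev_t\in W^*$ be evaluation at $t$. Up to a non-zero factor, it evaluates the polynomial $p$ at $t$, or takes the coefficient of $t^\ell$ if $t=\infty$. Since $\ell\geqslant3$, the evaluations at any four distinct points of $S$ are linearly independent. Hence the morphism
\[ \iota:\Gamma\rightarrow\PP(W^*),\qquad(s,t)\mapsto[\ev_s-\ev_t], \]
is well defined, and $\iota(s,t)=\iota(s',t')$ if and only if $\{s,t\}=\{s',t'\}$.

Let $Y$ be the closure of $\iota(\Gamma)$. Exchanging $s$ and $t$ exchanges $\Gamma_\zeta$ and $\Gamma_{\zeta^{-1}}$. By Proposition \ref{prop:irr}, the irreducible components of the curve $Y$ are therefore
\[ Y_\zeta:=\overline{\iota(\Gamma_\zeta)}=Y_{\zeta^{-1}}, \]
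one for each pair $\{\zeta,\zeta^{-1}\}$ with $\Gamma_\zeta\neq\varnothing$.

Choose a non-empty Zariski open set $U\subset W\setminus\{0\}$ such that, for $f\in U$, the curve $C_f$ is a torically transverse member of $\sv$, and $H_f$ is transverse to $Y$ and misses the finite set $Y\setminus\iota(\Gamma)$. For $(s,t)\in\Gamma$, we have
\[ \iota(s,t)\in H_f\iff f(s)=f(t)\iff\phi_f(s)=\phi_f(t). \]
Every node of $C_f$ lies in $\Xb$, so its two preimages form a point of $\Gamma$. Thus $\iota(s,t)\mapsto\phi_f(s)$ is a bijection
\[ H_f\cap Y\longrightarrow\{\text{nodes of } C_f\}. \]
It varies continuously with $f\in U$, because $\iota$ is an open map over the smooth locus of $Y$. By Lemma \ref{lem:obs}, it carries the sets $H_f\cap Y_\zeta$ to the non-empty fibres of $\obs$.

By Lemma \ref{lem:up}, the loops in the family $\{C_f\}_{f\in U}$ realise every element of $\Aut(\obs)$. Together with \eqref{eq:easy}, this proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:lang}.
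\end{proof}

\begin{Remark}\label{rem:kite}
Degree $2$ on one toric divisor is not enough, as one of the kites of \cite[\S8]{La} shows. Take the triangle with vertices $(0,0)$, $(2,0)$ and $(1,5)$. Up to the action of $\Xb$, every curve in $\sv$ is parametrised by $t\mapsto(t^5,\,t+b+t^{-1})$ for some $b\in\C$. Its four nodes come from the pairs $\{t,t^{-1}\}$ with $t^{10}=1$ and $t\neq\pm1$. The map $\obs$ records $t^{\pm2}$. It has two fibres, each containing one node with $z=1$ and one with $z=-1$. The monodromy preserves the unordered partition of the nodes by their $z$-coordinate, whereas a transposition inside one fibre does not.
\end{Remark}

\end{document}
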